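# Sharp bounds for dual paths in pseudoline arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann, Kleist and Miltzow proved that every simple arrangement of $n$ pseudolines has a dual path through $n^2/3-O(n)$ faces. We improve this to $n(n+1)/3+3$, which is exactly optimal for infinitely many $n$, even for straight lines. The result extends to non-simple arrangements. We also settle two of their three open problems. A random red–blue colouring of any simple arrangement admits an alternating path of length $\Omega(n^2)$ with high probability. On the other hand, there are arrangements of $n$ red and $n$ blue lines in which every alternating path has length $O(n)$.

## 1. Introduction

An *arrangement* is a set of $n\ge3$ pseudolines in the Euclidean plane such that any two meet exactly once and cross there, and no point lies on all of them. It is *simple* if no three are concurrent. Unbounded edges are called *rays*. A *triangle* is a bounded face with three edges. A *wedge* is a face bounded by just two rays, and its vertex is its *apex*.

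The *dual graph* $G$ has the faces as its nodes, two being adjacent if they share an edge. A *dual path* is a path in $G$, and its *length* is its number of faces. If the pseudolines are coloured red and blue, a dual path is *alternating* if the edges it crosses alternate in colour.

### Previous results

Aichholzer et al. [1] proved that every simple line arrangement has a dual path of length about $n^2/4$, and that some have none longer than $n^2/3+O(n)$. They also found an alternating path of length at least $n$ whenever both colours occur.

To my knowledge, the best previous results are the following, due to Hoffmann, Kleist and Miltzow [7].

1. Every simple arrangement has a dual path of length $n^2/3-O(n)$. Their proof gives $(n^2-7n+2)/3$. It also gives $2^{\Omega(n)}$ paths of quadratic length.
2. A random colouring has an alternating path of length $\Omega(n^2/\log n)$ with high probability. They ask whether some colouring always achieves $\Omega(n^2)$.
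3. There are arrangements with $3k$ red and $2k$ blue lines whose alternating paths all have length $O(k)$. They ask whether equally many red and blue lines force a quadratic alternating path.

### New results

Let $F^*$ be the number of faces when wedges with a common apex are counted as one. For a simple arrangement this is just the number of faces, $\binom{n+1}{2}+1$.

**Theorem 1.** *Every arrangement, simple or not, has a dual path of length at least $\frac23F^*+2$ that visits every face which is neither a triangle nor a wedge. In particular, every simple arrangement of $n\ge 3$ pseudolines has a dual path of length at least*
$$\frac{n(n+1)}3+3 .$$
*For $n=2^t+1$ $(t\ge1)$ and $n=14\cdot2^t+1$ $(t\ge0)$, some simple arrangement of $n$ straight lines has no longer dual path.*

**Theorem 2.** *There is a constant $c>0$ such that the following holds for all large $n$. Colour the pseudolines of a simple arrangement of size $n$ red or blue, independently and uniformly. With probability at least $1-2^{-cn}$, there are at least $2^{cn^2}$ alternating paths of length at least $cn^2$.*

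This answers the question in item 2 affirmatively. It also raises the number of quadratic paths in item 1 to $2^{\Omega(n^2)}$. That is the right order, since $G$ has $n^2$ edges.

**Theorem 3.** *For every $n\ge2$ there is a simple arrangement of $n$ red and $n$ blue straight lines in which every alternating path has length at most $40(n+1)$.*

This answers the question in item 3 negatively. By [1], it is optimal up to the constant.

### Sources of the methods

Tutte's Hamiltonicity theorem was already applied to this problem in [1]. We use Thomassen's theorem on Tutte paths [10].

The count in Section 2.2 follows the strategy of Kessler and Schmidt [8]. Our leaves and chains correspond to their minor faces and tunnels, and here no discharging is needed. They, and Wigal and Yu [11], proved that essentially 4-connected planar graphs on $N\ge6$ nodes have cycles of length at least $(2N+6)/3$. For simple arrangements, one could apply that theorem after adding a node adjacent to all unbounded faces. This would give $\lceil(n^2+n+7)/3\rceil$, which is one less than our bound if $n\equiv1\pmod 3$ and equal to it otherwise. Our proof does not use their theorem.

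Section 3 uses the orientation of $G$ introduced in [1] and the contraction of a planar graph onto a grid, as in [3]. The idea in Section 4 of trapping a path along two twin lines comes from [7].

We use the following standard facts (see [4]). Pseudolines may be taken piecewise linear. With suitable labels, the rays occur in the cyclic order $1,\dots,n,1,\dots,n$. The graph $G$ is simple, bipartite, plane and 2-connected. Its outer cycle $O$ consists of the $2n$ unbounded faces.

## 2. Proof of Theorem 1

The *holes* of a dual path $P$ are the components of $G-V(P)$. Call $P$ *tame* if its ends are two distinct unbounded faces and every hole is either a single triangle or a set of wedges with a common apex. A path with unbounded ends that contains all faces of a tame path is again tame.

### 2.1 A tame path exists

We need the following special case of the main theorem of [10].

**Thomassen's theorem.** *Let $s,t$ be distinct nodes on the outer cycle $O$ of a 2-connected plane graph $G$. There is an $s$–$t$ path $P$ such that each component of $G-V(P)$ has at most three neighbours on $P$, and at most two if it meets $O$.*

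**Lemma 4.** *Every arrangement has a tame path.*

*Proof.* Apply Thomassen's theorem with $s,t$ opposite on $O$, and let $K$ be a hole. View the arrangement as a graph on the sphere, with all rays ending at $\infty$. Both $K$ and $G-K$ are connected. By planar duality, the edges separating their faces form a cycle $Z$. Let $R$ be the closed disc bounded by $Z$ that contains the faces of $K$.

Call a finite vertex of $Z$ an *exit* if some pseudoline runs from it to infinity without meeting another finite point of $R$. If $\infty\in Z$, call $\infty$ an exit too.

Suppose two edges of $Z$ bound the same face outside $K$. Join their midpoints by an arc in that face. This cuts the complement of $R$ into two open discs, one of which, $D$, does not have $\infty$ in its closure. A pseudoline entering $D$ must leave it through $Z$. Hence the part of $Z$ bordering $D$ contains no exit. So edges in different arcs of $Z$ between consecutive exits bound different faces outside $K$. The number of exits is therefore at most the number of neighbours of $K$.

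Suppose all faces of $K$ are bounded. A pseudoline with an edge in $R$ contains two exits, namely its first and last points in $R$. There are at most three exits, and two pseudolines meet only once. Thus all edges in $R$ lie on at most three pseudolines. Three pseudolines enclose at most one bounded region, so $K$ is a single triangle.

Now suppose $K$ contains an unbounded face. Then $\infty\in Z$, so there is at most one finite exit. As $Z$ passes through $\infty$ only once, the unbounded faces of $K$ are consecutive on $O$. They include neither $s$ nor $t$, so no pseudoline has both its rays in $R$. Hence every pseudoline with an edge in $R$ contains a finite exit. All these pseudolines therefore pass through one vertex $v$, and every face of $K$ is a wedge with apex $v$. ∎

### 2.2 A longest tame path

Let $P$ be a longest tame path. Let it have $p$ faces and $m$ holes, so that
$$F^*\le p+m.\tag{1}$$
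If $m=0$, then $P$ visits all faces, of which there are at least six, and we are done. Assume $m\ge1$.

Each edge of the arrangement is of exactly one of three kinds:

- it is *crossed* by $P$;
- it is a *chord*, that is, an uncrossed edge with both its faces on $P$;
- it bounds a face of a hole, and this hole is then unique.

Let $\beta$ be the number of chords that are rays. For a finite vertex $v$, let $d(v)$ be the number of chords incident with $v$ plus the number of holes incident with $v$. Then $d(v)\ge1$, since otherwise $P$ would contain the cycle around $v$. Call $v$ a *leaf* if $d(v)=1$.

**Lemma 5.** *There are at least $m+\beta$ leaves.*

*Proof.* Suppose there are $c$ chords, $m_3$ triangular holes, and $m_2$ other holes containing $w$ wedges in total. A hole of $j$ wedges has $j+1$ edges. The arrangement thus has $p-1+c+3m_3+w+m_2$ edges and $p+m_3+w$ faces. By Euler's formula it has $c+2m_3+m_2$ finite vertices. Also
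$$\sum_v d(v)=2c-\beta+3m_3+m_2.$$
Hence $\sum_v(2-d(v))=m+\beta$. Leaves contribute $1$ to this sum, and other vertices contribute at most $0$. ∎

The cycle of $G$ around a leaf $v$ consists of a subpath $P_v$ of $P$ and a *bypass* joining the ends of $P_v$. The bypass either crosses a single chord or runs through a hole. The *size* of $v$ is the number of edges of $P_v$.

Suppose $k$ pseudolines pass through $v$. Some other pseudoline crosses all of them, so at most $k$ edges at $v$ are rays. The size is therefore $2k-1$ if the bypass is a chord, $2k-2$ if it uses a triangle, and at least $k$ if it uses wedges. In particular:

- Every leaf has size at least 2.
- For size 2, the bypass has exactly one inner face.
- For size 3, the inner faces of the bypass, if any, are wedges with apex $v$. They are not inner faces of any other bypass.

Two finite vertices are joined by at most one edge, so two subpaths $P_u,P_v$ share at most one edge. Thus none contains another, and the leaves are linearly ordered along $P$. Two of these subpaths can share an edge only if they are consecutive. The shared edge is then the last edge of one and the first edge of the other.

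Partition the leaves into *chains*, which are the maximal runs in which consecutive subpaths share an edge. Different chains cover disjoint sets of edges of $P$.

**Lemma 6.** *A chain of $r$ leaves covers at least $2r$ edges of $P$. If equality holds, its sequence of sizes begins $3,\dots,3,2$, possibly with no 3's.*

*Proof.* Suppose some consecutive leaves of a chain have sizes $2,3,\dots,3,2$, possibly with no 3's. They cover a subpath
$$x,\ a_1,b_1,\ a_2,b_2,\ \dots,\ a_j,b_j,\ y,$$
where the $a_ib_i$ are the shared edges. Their bypasses join $x$ to $b_1$, each $a_i$ with $i<j$ to $b_{i+1}$, and $a_j$ to $y$. Writing $\leadsto$ for a bypass, replace this subpath by
$$x\leadsto b_1,a_1\leadsto b_2,a_2\leadsto\cdots\leadsto b_j,a_j\leadsto y.\tag{2}$$
Only the first and last bypass could have an inner face in common. But $x$ and $y$ lie in different classes of the bipartite graph $G$, so they have no common neighbour. We have obtained a longer tame path, a contradiction.

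Hence between any two leaves of size 2 in a chain there is one of size at least 4. A chain with sizes $l_1,\dots,l_r$ covers
$$\sum_i l_i-(r-1)=2r+1+\sum_i(l_i-3)$$
edges, and the last sum is at least $-1$. That sum is nonnegative unless the first size different from 3 exists and equals 2. ∎

Lemmas 5 and 6 give
$$p-1\ge2(m+\beta).\tag{3}$$
Each end face of $P$ has two rays, at most one of which is crossed. An uncrossed ray of an end face is a chord, since otherwise we could extend $P$ across it to a longer tame path. Thus $\beta\ge1$, and (1) and (3) give $3p\ge2F^*+3$.

If some path $P'$, tame or not, satisfies $V(P')\supsetneq V(P)$, then its length is at least $p+1\ge\frac23F^*+2$, and we are done. Assume there is no such path.

Then the ends of $P$ are not adjacent. Otherwise we could close $P$ to a cycle, reopen it next to a hole, and add a face of that hole. The two ends therefore supply different chords, and $\beta\ge2$. By (3), $p-1\ge2m+4$.

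If equality held, the chains would cover all edges of $P$, each with equality in Lemma 6. So $P$ would begin with $a_1,b_1,\dots,a_j,b_j,y$, covered by leaves of sizes $3,\dots,3,2$. Rerouting as in (2), without the initial "$x\leadsto$", would give a path $P'$ of the excluded kind.

Therefore $p\ge2m+6$, and (1) yields $3p\ge2F^*+6$. This proves the first assertion of Theorem 1.

For a simple arrangement, $2F^*+6=n^2+n+8$. This is never divisible by 3, so the length is at least $(n^2+n+9)/3$.

### 2.3 Sharpness

We use the upper-bound argument of [1] with exact counts. Take a simple projective arrangement of $n+1\ge4$ lines with $T$ triangular faces. No two of these faces share an edge. Sending one line to infinity gives a simple Euclidean arrangement of $n$ lines in which they form an independent set of $G$. Every dual path then has length at most
$$2\left(\binom{n+1}2+1-T\right)+1.\tag{4}$$
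Straight-line arrangements with $T=n(n+1)/3$ exist for $n=2^t+1$, $t\ge1$, by Forge and Ramírez Alfonsín [5]. They exist for $n=14\cdot2^t+1$, $t\ge0$, by Bartholdi, Blanc and Loisel [2]. For these arrangements, (4) equals $n(n+1)/3+3$. This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

We first show that every curve across the arrangement sees linearly many colour changes. This gives a large grid minor in an auxiliary graph, along which we route alternating paths.

### 3.1 Colour changes

A curve is *generic* if it avoids the vertices and meets the pseudolines in finitely many proper crossings. A *colour change* is a pair of consecutive crossings of different colours.

**Lemma 7.** *Let $q$ be a power of 2. Fix a set $L$ of $64q$ pseudolines, each with a designated positive side. With probability at least $1-2^{-14q}$, every generic curve that starts on the negative side of all members of $L$ and ends on the positive side of all of them has at least $q/2$ colour changes.*

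*Proof.* Consider the partitions of $L$ into $q$ blocks of size 64 that can be produced as follows. Start with $L$. Whenever a part $S$ has size greater than 64, choose a face of the subarrangement $S$ lying on the positive side of exactly half its members. Split $S$ into that half and its complement.

Each step has at most $|S|^2$ choices, and $q/2^j$ parts of size $2^{6+j}$ are split. So the number of such partitions is at most
$$\prod_{j\ge1}\left(2^{6+j}\right)^{2q/2^j}=2^{16q}.$$
In a fixed partition the blocks are monochromatic independently, each with probability $2^{-63}$. The probability that some partition has at least $q/2$ monochromatic blocks is thus at most
$$2^{16q}\,2^q\,2^{-63q/2}\le2^{-14q}.$$
Assume that this does not happen.

Consider a generic curve that starts negative and ends positive on every member of a part $S$. It contains a point, off the pseudolines, that is positive on exactly half of $S$. The initial arc goes from negative to positive on this half. The final arc does so on the other half.

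Applying this recursively, we cut the given curve into $q$ consecutive arcs, one for each block of one of our partitions. Each arc crosses every pseudoline of its block. At least $q/2$ of the arcs therefore contain a colour change. ∎

### 3.2 A grid minor

Call a vertex *mixed* if its two pseudolines have different colours. Let $I$ be the bipartite incidence graph between faces and mixed vertices.

Choose a closed disc $\Delta$ that contains all vertices in its interior and meets each pseudoline in one arc. Draw $I$ in $\Delta$ by placing a node in each face and joining it within that face to the mixed vertices of the face. Place the nodes of unbounded faces on $\partial\Delta$.

The drawing cuts each face into sectors, and the arrangement edges bounding any one sector all have the same colour. Give each sector that colour. Together with the colours of the pseudolines, this is a locally constant colouring of $\Delta\setminus I$. Hence *a curve in $\Delta$ that avoids $I$ meets pseudolines of only one colour.*

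Let $q$ be the largest power of 2 with $128q\le n$, and put $t=\lfloor q/6\rfloor$. Divide $\partial\Delta$, at points off $I$ and off the pseudolines, into four arcs called left, top, right and bottom. Do this so that the pseudolines $1,\dots,64q$ run from left to right and all others run from top to bottom.

Apply Lemma 7 to $64q$ pseudolines of each kind. With probability at least $1-2\cdot2^{-14q}$, every generic curve in $\Delta$ joining opposite arcs has at least $q/2$ colour changes. Fix such a colouring.

We claim that $I$ has $t$ disjoint left–right paths. Otherwise, by the planar form of Menger's theorem, there is a simple top–bottom curve that meets $I$ in at most $t-1$ points, all of them nodes. Perturb it to be generic, passing around each mixed vertex on it by a detour that crosses at most two edges. The resulting curve has at most $3(t-1)<q/2$ colour changes, a contradiction.

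So $I$ has disjoint left–right paths $A_1,\dots,A_t$. In the same way it has disjoint top–bottom paths $B_1,\dots,B_t$. By planarity, the sets $A_i\cup B_j$ are connected and pairwise intersect, so every tree-decomposition has a bag meeting all of them. Such a bag has at least $t$ nodes. Hence a component $I_0$ of $I$ has treewidth at least $t-1$.

Every planar graph of treewidth at least $6k$ has a $k\times k$ grid minor [9]. Thus $I_0$ has such a minor with $k=\Omega(n)$. Extend its branch sets to a partition of $V(I_0)$ into connected sets. This gives a map
$$\pi:V(I_0)\to\{1,\dots,k\}^2$$
with connected fibres, such that the fibres of neighbouring grid points are adjacent.

Contracting the fibres gives a planar graph with the grid as a spanning subgraph. The grid has a unique embedding in the sphere, so every additional edge joins two points on a common face of the grid. Writing $\|\cdot\|$ for the maximum norm, we obtain
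$$\|\pi(u)-\pi(v)\|\le1\quad\text{if }uv\in E(I_0)\text{ and }\pi(v)\text{ is an interior grid point.}\tag{5}$$

### 3.3 From the grid to alternating paths

Call the two classes of $G$ black and white. As in [1], direct an edge of $G$ from white to black if it crosses a blue pseudoline, and from black to white otherwise. Directed paths are alternating, and the four faces around a mixed vertex form a directed cycle.

Let $s=\lfloor k/20\rfloor-1$. Let $\Gamma$ be the coarse grid on the points $(20a,20b)$ with $1\le a,b\le s$.

**Lemma 8.** *To each path $Q$ in $\Gamma$ with $r\ge1$ edges one can assign an alternating path of length at least $r$, so that different paths $Q$ receive different alternating paths.*

*Proof.* Let $z_0,\dots,z_{20r}$ be the integer points along $Q$. Disjoint edges of $\Gamma$ are at distance at least 20. Consequently,
$$\|z_i-z_j\|\le4\quad\Longrightarrow\quad|i-j|\le8.\tag{6}$$

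The set $U=\pi^{-1}(\{z_0,\dots,z_{20r}\})$ is connected in $I$. Let $D$ be the union of the directed 4-cycles around the mixed vertices in $U$. Successive mixed vertices on a path of $I$ share a face, so $D$ is strongly connected.

By (5), for each face $f$ of $D$ we can choose an index $a(f)$ with $\|\pi(f)-z_{a(f)}\|\le1$. If $ff'$ is an arc of $D$, then $f$ and $f'$ share a mixed vertex in $U$. Hence $\|\pi(f)-\pi(f')\|\le2$, and (6) gives $|a(f)-a(f')|\le8$.

The fibres of $z_0$ and $z_1$ are adjacent, so one of them contains a mixed vertex. By (5) and (6), a face $f$ at that vertex has $a(f)\le8$. Likewise, $D$ has a face $f'$ with $a(f')\ge20r-8$. Assign to $Q$ a directed path from $f$ to $f'$ in $D$.

Along this path, $a$ comes within 4 of each of the numbers $10,30,\dots,20r-10$. So the path has at least $r$ faces, and its image under $\pi$ comes within distance 5 of the midpoint of every edge of $Q$. The midpoint of any other edge of $\Gamma$ is at distance at least 10 from $Q$, and hence at least 9 from this image. The alternating path therefore determines $Q$. ∎

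Finally, take a path that snakes through the odd-numbered rows of $\Gamma$, changing rows in the first and last columns. In each of these rows except the last, choose $\Omega(s)$ disjoint edges that avoid those two columns. Each chosen edge can independently be replaced by a three-edge detour through the next row. This gives $2^{\Omega(s^2)}$ paths in $\Gamma$, each with $\Omega(s^2)$ edges. Since $s=\Omega(n)$ and $q>n/256$, Theorem 2 follows from Lemma 8. ∎

## 4. Proof of Theorem 3

### 4.1 The construction

Let $N=4\lceil n/2\rceil$. We define lines $\ell_1,\dots,\ell_N$, grouped into pairs $T_h=\{\ell_{2h-1},\ell_{2h}\}$. Each line $\ell_i\in T_h$ gets a colour, a sign $\varepsilon_i$ and a number $a_i$ from the following table.

| $h \bmod 4$ | 1 | 2 | 3 | 0 |
|---|---|---|---|---|
| colour | blue | red | blue | red |
| $\varepsilon_i$ | $+1$ | $+1$ | $-1$ | $-1$ |
| $a_i$ | $i$ | $-1/i$ | $i$ | $-1/i$ |

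For a sufficiently large $K$, let $\ell_i$ be the graph of
$$y_i(x)=\varepsilon_iK^i\left(1-\frac{x}{a_i}\right).$$
If $n$ is odd, discard $\ell_1$ and $\ell_3$. There are now $n$ lines of each colour.

For $i<j$, the abscissa of $\ell_i\cap\ell_j$ tends to $a_j$ as $K\to\infty$. The numbers $a_j$ are distinct, so the arrangement is simple for large $K$.

The *tail* of a blue line is its part in $x\le0$, and the *tail* of a red line is its part in $x\ge0$. For $K>N^2$, along the tail of $\ell_j$ we have
$$\varepsilon_jy_j(x)=K^j\left(1+\frac{|x|}{|a_j|}\right)>|y_i(x)|\qquad\text{for all }i<j.\tag{7}$$

Follow the tail of $\ell_i$ away from the $y$-axis. It starts below all positive lines of larger index and above all negative lines of larger index. It crosses exactly the lines of larger index and of the other colour. It crosses them in order of increasing $|a_j|$, which means decreasing index on a blue tail and increasing index on a red tail.

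**Lemma 9.** *Let $T_g$ and $T_h$ have the same colour, with $g<h$ and $h\ge6$. Any point $u$ on a tail of $T_g$ and any point $v$ on a tail of $T_h$ are strictly separated by at least two lines of the other colour.*

*Proof.* Reflecting in the $x$-axis if necessary, assume that $T_h$ is positive. By (7), $v$ lies above all four lines of $T_{h-1}\cup T_{h-3}$. These two pairs have opposite signs. The negative one is $T_{h-1}$ if $h$ is odd, and $T_{h-3}$ if $h$ is even.

Suppose $g\le h-4$. For either parity of $h$, the tail containing $u$ crosses the negative pair before the positive pair. So at $u$ it has either already crossed both negative lines or not yet reached either positive line. In each case $u$ lies below both lines of one pair.

Suppose $g=h-2$. Then $T_g$ is negative and $T_{h-4}$ is positive. By (7), the segment $uv$ meets a tail of $T_{h-4}$. Apply the previous case to the intersection point. ∎

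A *tail edge* is an edge that meets the tail of its own line. Each line has at most $n+1$ tail edges.

Fix $h\ge6$ and consider the convex region between the two tails of $T_h$. The only lines entering it are those of larger index and of the other colour. For large $K$ they cross it in pairwise disjoint segments. The region therefore meets a sequence of faces $s_0,\dots,s_r$, with $r\le n$, numbered starting from the $y$-axis.

Each tail edge of $T_h$ bounds exactly one $s_t$, and we call $t$ its *depth*. Tail edges of $T_h$ of depths $t$ and $t'$ are separated by exactly $|t-t'|$ lines of the other colour.

**Lemma 10.** *Let $h\ge6$. A tail edge of $T_h$ of depth at least 4 is separated from each point on the other side of the $y$-axis by at least two lines of the other colour.*

*Proof.* The first four lines crossing the tail form one positive pair and one negative pair. The edge lies above the positive pair and below the negative pair. On the other side of the $y$-axis, the positive pair lies above the $x$-axis and the negative pair lies below it. So every point there is below both positive lines or above both negative lines. ∎

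### 4.2 Bounding an alternating path

Let $P$ be an alternating path. It crosses at most one edge of each colour on the boundary of any face. So for $h\ge6$, it crosses at most one tail edge of $T_h$ at each depth.

Suppose $T_h$ is blue, $h\ge6$, and $P$ crosses a tail edge $e$ of $T_h$ of depth $t\ge4$. Let $e'$ be the previous or the next blue edge crossed by $P$. Exactly one red line separates $e$ from $e'$. By Lemma 10, $e'$ is a tail edge. By Lemma 9, it belongs to $T_h$. Its depth is therefore $t-1$ or $t+1$.

If both the previous and the next blue edge exist, their depths differ, so one of them has depth $t+1$. It follows that the deepest crossed tail edge of $T_h$ is the first or the last blue edge crossed by $P$. Hence at most two blue pairs with $h\ge6$ are crossed at depth 4 or more. The same argument applies to red pairs.

We now count the tail edges crossed by $P$.

- The pairs $T_1,\dots,T_5$ contribute at most $10(n+1)$.
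- At most four further pairs contribute up to $n+1$ each.
- Each of the at most $n$ remaining pairs contributes at most 4.

The total is at most $18(n+1)$.

Exactly $2n+1$ faces meet the $y$-axis. Every other inner face of $P$ lies on one side of the axis. The path crosses one red and one blue edge of such a face, and one of these is a tail edge. Each tail edge bounds two faces, so the length of $P$ is at most
$$2+(2n+1)+36(n+1)\le40(n+1).$$
This proves Theorem 3. ∎

## 5. What remains open

Let $f(n)$ be the minimum, over simple arrangements of $n$ lines, of the length of a longest dual path. Füredi and Palásti [6] constructed simple projective arrangements of $n+1$ lines with at least $(n+1)(n-2)/3$ triangles. Theorem 1 and (4) therefore give, for all $n\ge3$,
$$\frac{n(n+1)}3+3\ \le\ f(n)\ \le\ \frac{(n+1)(n+4)}3+3.$$
The lower bound is attained for the two infinite sequences in Theorem 1. We have not determined $f(n)$ for all $n$. The remaining problem of [7], the exact minimum length of a longest alternating path over all bicoloured arrangements, is also not settled here.
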